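\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Outlying coordinates in $\beta$ ensembles]{Large and moderate deviation for outlying coordinates in $\beta$ ensembles}
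\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60B20, 60F10, 31A15, 32U35}
\keywords{$\beta$ ensemble, Lagrange interpolation, Coulomb gas}

\begin{abstract}
Bloom proved a large deviation principle for one coordinate of a $\beta$ ensemble on a regular subset of the plane, assuming that the rate function vanishes only on the support of the equilibrium measure. We remove both this assumption and regularity, pass to subsets of $\CC^d$, and treat $k$ of the $N$ coordinates at once for any $k=o(N)$. The lower bounds require no Bernstein-Markov condition. For the planar Coulomb gas with a smooth droplet, at every $\beta>0$, we obtain two-sided estimates valid down to the microscopic scale. They determine the leading asymptotics of the distance from the droplet to the outermost particle. The main tool is a comparison between the density of one coordinate and an $L^\beta$ extremal problem for polynomials.
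\end{abstract}

\maketitle

\section{introduction}

Fix $\beta>0$, a closed set $Y\subset\CC^d$, a continuous function $Q:Y\to\RR$ and a positive Borel measure $\tau$ with support $Y$. There are $N=\binom{n-1+d}{d}$ monomials of degree less than $n$. Evaluating them at $z_1,\ldots,z_N$ gives a square matrix, whose determinant we call $D(z_1,\ldots,z_N)$. The associated $\beta$ ensemble is the sequence of probability measures on $Y^N$
\begin{equation}\label{i1}
\Prob_n=\frac{A_n(z)}{Z_n}\,d\tau(z_1)\cdots d\tau(z_N),
\end{equation}
where $Z_n$ is the normalizing constant and
\begin{equation}\label{i2}
A_n(z)=|D(z_1,\ldots,z_N)|^\beta\exp\Big(-2n\sum_{j=1}^NQ(z_j)\Big).
\end{equation}
When $d=1$ we have $N=n$, and Lebesgue measure on $\RR$ or $\CC$ gives the log-gas or the planar Coulomb gas. For general $d$, large deviations of the empirical measure were studied by Berman \cite{Be2} and Dinh-Nguyen \cite{DN}. They occur at speed $nN$ and do not detect individual coordinates.

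Our subject is the law of a single coordinate,
\begin{equation}\label{i3}
\psi_n(W)=\Prob_n\{z_1\in W\}=\int_W\rho_n\,d\tau .
\end{equation}
Put $R=2Q/\beta$, let $V$ be the weighted Green function (see (\ref{p1})), and set
\begin{equation}\label{i4}
J=\beta(R-V),\qquad \kappa=\max(1,\beta).
\end{equation}
For $d=1$ let $S$ be the support of the weighted equilibrium measure and let $S^*=\{J=0\}$. Bloom (\cite{B}, Theorems 6.2 and 7.3) proved that, for $d=1$ and under growth conditions at infinity, $\psi_n$ obeys a large deviation principle with speed $n$ and rate function $J$, provided that
\begin{enumerate}
\item $Y$ is regular;
\item $\tau$ satisfies a weighted Bernstein-Markov inequality;
\item $S=S^*$.
\end{enumerate}

For Lebesgue measure on the line the result goes back to Borot-Guionnet, and there (3) is not needed (\cite{BG1}, \cite{BG2}; see also \cite{FGSW}). In the plane, ensembles violating (3) have been analysed for $\beta=2$ (\cite{BGNW}, \cite{AJ}). For $\beta=2$ and any $d$ the function $N\rho_n$ is a Bergman function, whose $n$-th root asymptotics are well understood (\cite{BS}, \cite{Be1}). For the planar Coulomb gas at general $\beta$, upper bounds on $\rho_n$ were proved by Ameur \cite{A}, Ameur-Troedsson \cite{AT} and Thoma \cite{T2}. The best of these is Thoma's $\rho_n\le Ce^{-nJ}$. It bounds from above the distance between $S$ and the outermost particle, and corresponding lower bounds are asked for in \cite{T2}. For $\beta=2$ and radial $Q$ the law of that distance is known in detail (\cite{Ri}, \cite{CP}, \cite{MM}).

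Our first results are Theorems \ref{Tk} and \ref{Tldp}. Theorem \ref{Tldp} gives the large deviation principle for every $\beta>0$ and every $d$ without (1) and without (3). If $V$ is discontinuous, the rate function is the lower semicontinuous regularization of $J$. The lower bound does not need (2) either, and (2) turns out to be equivalent to subexponential growth of $\sup\rho_n$. Theorem \ref{Tk} deals with many coordinates. Under (2) and a nonpolarity condition on $\tau$ it gives, for open $W$ and any $1\le k=o(N)$,
\begin{equation}\label{i5}
\lim_n\frac1{nk}\log\Prob_n\{\text{at least $k$ coordinates lie in }W\}=-\inf_WJ .
\end{equation}
This covers all speeds from $n$ up to, but not including, the speed $nN$ at which a positive proportion of the coordinates is displaced (for that regime, with $d=1$, see \cite{AM}).

Theorems \ref{Tdens} and \ref{Tedge} sharpen the principle for the planar Coulomb gas. Suppose that $Q$ is $C^2$, that $\partial S$ is $C^1$ and that $\Delta_0:=\min_{\partial S}\Delta Q>0$. Put $\delta(z)=\dist(z,S)$. We prove that
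\begin{equation}\label{i6}
\rho_n\ge c\,(1+n\delta^2)^{-\kappa}e^{-nJ}
\end{equation}
on bounded subsets of $\CC\setminus S$, and on compact subsets of $S$ where $\Delta Q>0$. This matches Thoma's upper bound up to the factor $(1+n\delta^2)^{-\kappa}$. When $S=S^*$ we deduce a moderate deviation result and the limit, in probability,
\begin{equation}\label{i7}
\sqrt{\frac{n}{\log n}}\,\max_j\delta(z_j)\longrightarrow\frac1{\sqrt{2\Delta_0}} .
\end{equation}
The upper half of (\ref{i7}) follows from \cite{T2}. The lower half answers Thoma's question in dimension two, for fixed $\beta$.

The starting point is Theorem \ref{Tkey}, which shows that for an arbitrary $\tau$
\begin{equation}\label{i8}
N^{-\kappa}\,\Gamma_n\le\rho_n\le\Gamma_n,\qquad
\Gamma_n(w):=\sup_f\frac{|f(w)|^\beta}{\int_Y|f|^\beta d\tau},
\end{equation}
where $f$ ranges over the nonzero weighted polynomials of section 2. The upper inequality is implicit in the proof of exponential tightness in \cite{B} and in \cite{A}. The lower inequality appears to be new. It comes from averaging the Lagrange interpolation formula with random nodes $z_1,\ldots,z_N$, and it allows us to avoid both the empirical measure and the asymptotics of $Z_n$. Random Lagrange polynomials were used for upper bounds by Ameur \cite{A}, and a related averaging of Cramer's rule against powers of determinants occurs in work on low rank approximation \cite{DWZ}.

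The letters $C$ and $c$ stand for positive constants independent of $n$, not necessarily the same at each occurrence. Open subsets of $Y$ are relatively open.

\section{polynomial estimates}

Write $\PP_m$ for the polynomials on $\CC^d$ of degree at most $m$. Our weighted polynomials are the functions on $Y$ belonging to
$$\WW_n=\{e^{-nR}p: p\in\PP_{n-1}\}.$$
Let $\theta(z)=(1+|z|)e^{-R(z)}$. The following is assumed throughout the paper.

\begin{hypothesis}\label{H0}
$Y$ is not pluripolar, $\theta(z)\to0$ as $|z|\to\infty$ in $Y$, and $\int_Y\theta^a d\tau<\infty$ for some $a>0$.
\end{hypothesis}

For compact $Y$ the conditions on $\theta$ only say that $\tau$ is finite. For unbounded $Y$ they follow from the growth conditions of \cite{B}, under which $\theta$ decays like a power of $|z|$.

Since $\theta$ is bounded, $\int\theta^td\tau\le C^t$ for $t\ge a$. We only consider $n\ge a/\beta$. Then $Z_n<\infty$, because $A_n\le (N!)^\beta\prod_j\theta(z_j)^{n\beta}$. Since $Y=\supp\tau$ lies in no algebraic hypersurface, $\dim\WW_n=N$ and $Z_n>0$.

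Let $\LL$ be the class of plurisubharmonic functions $u$ on $\CC^d$ for which $u-\log(1+|z|)$ is bounded above, and let
\begin{equation}\label{p1}
V(z)=\sup\{u(z):u\in\LL,\ u\le R\text{ on }Y\}.
\end{equation}
We do not regularize $V$. Thus $J\ge0$ everywhere on $Y$. The first lemma is standard.

\begin{lemma}\label{LV}
On $\CC^d$ we have $V\le\log(1+|z|)+C$ and
\begin{equation}\label{p2}
V=\sup\Big\{\frac1m\log|p|:\ m\ge1,\ p\in\PP_m,\ \|e^{-mR}p\|_Y\le1\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_r=Y\cap\{|z|\le r\}$. Some $Y_{r_0}$ is not pluripolar. Hence there is one constant $C$ such that $u\le\log(1+|z|)+C$ for all $u\in\LL$ with $u\le R$ on $Y_{r_0}$ (\cite{K}, Chapter 5). Choose $r\ge r_0$ so that this bound is at most $R$ on $Y\setminus Y_r$. For $u\in\LL$, the conditions $u\le R$ on $Y_r$ and $u\le R$ on $Y$ are then equivalent. This reduces (\ref{p2}) to the case of a continuous weight on a compact set, where it is a theorem of Siciak (\cite{S}; see also \cite{ST}, Appendix B).
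\end{proof}

It follows that $J$ is finite and upper semicontinuous on $Y$, and that
\begin{equation}\label{p3}
e^{-J}\le C\theta^\beta,\qquad |f|^\beta\le\|f\|_Y^\beta\,e^{-nJ}\quad(f\in\WW_n).
\end{equation}
We next show that one polynomial can be nearly extremal at several points.

\begin{lemma}\label{Lg}
Let $x_1,\ldots,x_s\in Y$ and $\epsilon>0$. There are $m\ge1$ and $g\in\PP_m$ such that $\|e^{-mR}g\|_Y\le1$ and
\begin{equation}\label{p4}
|e^{-mR(x_i)}g(x_i)|^\beta>e^{-m(J(x_i)+\epsilon)},\qquad i=1,\ldots,s.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{p2}) there is such a polynomial $g_i$ for each single point $x_i$. After taking powers we may suppose that the same $m$ serves for all $i$. Multiply the $g_j$ by generic constants slightly less than $1$. The strict inequalities persist, and for each $i$ the nonzero numbers among $|g_1(x_i)|,\ldots,|g_s(x_i)|$ become distinct. Therefore
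$$\lim_{l\to\infty}\Big|\frac1s\sum_jg_j(x_i)^l\Big|^{1/l}=\max_j|g_j(x_i)|\ge|g_i(x_i)|.$$
For large $l$ the polynomial $s^{-1}\sum_jg_j^l$ has the required properties, with $lm$ in place of $m$.
\end{proof}

\section{Bernstein-Markov inequalities}

The next hypothesis will be used only for upper bounds.

\begin{hypothesis}\label{HBM}
For each $\epsilon>0$ there is $C$ such that
$$\|f\|_Y^\beta\le Ce^{\epsilon n}\int_Y|f|^\beta d\tau\qquad\text{for all $n$ and all }f\in\WW_n.$$
Equivalently, $\limsup_n\frac1n\log\sup_Y\Gamma_n\le0$.
\end{hypothesis}

\begin{remark}\label{RBM}
In the setting of \cite{B} this follows from Hypothesis 3.9 of that paper. Indeed, for a compact neighbourhood $K$ of $S^*$ one has there
$$\|f\|_Y=\|f\|_K\le Ce^{\epsilon n}\int_K|f|\,d\tau.$$
If $\beta\ge1$, apply H\"older's inequality. If $\beta<1$, use $|f|\le\|f\|_Y^{1-\beta}|f|^\beta$. For examples in several variables see \cite{BLPW}.
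\end{remark}

For an open set to hold many coordinates, $\tau$ must not be too thin there. For instance, an isolated point of $Y$ can hold only one.

\begin{hypothesis}\label{Hthick}
$\tau(U\setminus E)>0$ whenever $U\subset Y$ is open and nonempty and $E$ is a pluripolar Borel set.
\end{hypothesis}

This holds if $\tau$ is absolutely continuous with respect to Lebesgue measure on $\RR^d$ or $\CC^d$. It implies a crude local inequality of Bernstein-Markov type. Let $\DD$ be the closed unit polydisc in $\CC^d$.

\begin{lemma}\label{Lthick}
Assume Hypothesis \ref{Hthick}, and let $U\subset Y$ be open and nonempty. There is $C$ such that, for all $b\ge0$ and $q\in\PP_b$,
$$\|q\|_\DD^\beta\le C^{b+1}\int_U|q|^\beta d\tau .$$
\end{lemma}

\begin{proof}
We claim that for some $M>0$,
$$\tau(U\cap\{u>-M\})\ge1/M\quad\text{for all $u\in\LL$ with }\max_\DD u=0.$$
If not, choose $u_j$ violating this for $M=4^j$. We have $u_j\le\log^+|z|$ and $\max_\DD u_j=0$, so the $u_j$ are bounded in $L^1_{\rm loc}$. Hence $u=\sum_j2^{-j}u_j$ is plurisubharmonic and not identically $-\infty$. By the Borel-Cantelli lemma, at $\tau$-almost every point of $U$ we have $u_j\le-4^j$ for all large $j$, and so $u=-\infty$. This contradicts Hypothesis \ref{Hthick}.

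The lemma follows by applying the claim to $(b+1)^{-1}\log(|q|/\|q\|_\DD)$.
\end{proof}

\section{the marginal densities}

For $1\le k\le N$ and every $w\in Y^k$ define
\begin{equation}\label{m1}
\rho_{n,k}(w)=\frac1{Z_n}\int_{Y^{N-k}}A_n(w,z')\,d\tau^{N-k}(z').
\end{equation}
This is the density of $(z_1,\ldots,z_k)$ with respect to $\tau^k$. By $\rho_n$ we always mean $\rho_{n,1}$.

\begin{theorem}\label{Tkey}
Let $f_1,\ldots,f_k\in\WW_n$ and $F(w)=\det[f_i(w_j)]_{i,j\le k}$. For every $w\in Y^k$,
\begin{gather}
\rho_{n,k}(w)\le\Gamma_n(w_1)\cdots\Gamma_n(w_k),\label{m2}\\
|F(w)|^\beta\le\binom Nk^{\kappa}\rho_{n,k}(w)\int_{Y^k}|F|^\beta d\tau^k.\label{m3}
\end{gather}
In particular $N^{-\kappa}\Gamma_n\le\rho_n\le\Gamma_n$ on $Y$.
\end{theorem}

\begin{proof}
Let $D_n(z)=D(z)\prod_je^{-nR(z_j)}$. Then $A_n=|D_n|^\beta$, and $D_n$ belongs to $\WW_n$ as a function of each variable. Hence
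$$A_n(w_1,z')\le\Gamma_n(w_1)\int_YA_n(x,z')\,d\tau(x).$$
Integration gives $\rho_{n,k}(w)\le\Gamma_n(w_1)\rho_{n,k-1}(w_2,\ldots,w_k)$, where $\rho_{n,0}=1$. This proves (\ref{m2}).

For $z\in Y^N$ and $I=\{i_1<\cdots<i_k\}$, let $z_I=(z_{i_1},\ldots,z_{i_k})$, and let $z^{I\to w}$ be obtained from $z$ by replacing $z_I$ with $w$. Suppose that $D_n(z)\ne0$. Let $\ell_1,\ldots,\ell_N\in\WW_n$ be the Lagrange basis for the nodes $z_1,\ldots,z_N$, so that $f=\sum_if(z_i)\ell_i$ for all $f\in\WW_n$. By the Cauchy-Binet formula,
$$F(w)=\sum_{|I|=k}F(z_I)\det[\ell_i(w_j)]_{i\in I,\,j\le k}.$$
A change of basis gives $D_n(y)=D_n(z)\det[\ell_i(y_j)]_{i,j\le N}$ for all $y\in Y^N$. Taking $y=z^{I\to w}$, we see that the minor in the sum equals $D_n(z^{I\to w})/D_n(z)$. Thus
\begin{equation}\label{m4}
|F(w)|\,|D_n(z)|\le\sum_{|I|=k}|F(z_I)|\,|D_n(z^{I\to w})|,
\end{equation}
and this is trivially true when $D_n(z)=0$ as well. Raising to the power $\beta$,
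$$|F(w)|^\beta A_n(z)\le\binom Nk^{\kappa-1}\sum_{|I|=k}|F(z_I)|^\beta A_n(z^{I\to w}).$$
Now integrate over $z\in Y^N$. The two factors in each term of the sum depend on disjoint sets of the variables $z_j$. By the symmetry of $A_n$, each term therefore integrates to $Z_n\rho_{n,k}(w)\int|F|^\beta d\tau^k$. Dividing by $Z_n$ gives (\ref{m3}).
\end{proof}

So for any $\tau$ the large deviations of $\psi_n$ at speed $n$ are those of the measures $\Gamma_n\,d\tau$. In section 6 a loss of a power of $N$ would be too much, and for $\beta>1$ we use the following variant.

\begin{proposition}\label{Prep}
If $\beta>1$, $f\in\WW_n$ and $w\in Y$, then
$$|f(w)|\le N\rho_n(w)^{1/\beta}\int_Y|f|\,\rho_n^{1-1/\beta}\,d\tau .$$
\end{proposition}

\begin{proof}
Take $k=1$ in (\ref{m4}), multiply by $|D_n(z)|^{\beta-1}$ and integrate. By symmetry,
$$|f(w)|Z_n\le N\int_Y|f(x)|\int_{Y^{N-1}}|D_n(w,z')|\,|D_n(x,z')|^{\beta-1}d\tau^{N-1}(z')\,d\tau(x).$$
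By H\"older's inequality the inner integral is at most $Z_n\rho_n(w)^{1/\beta}\rho_n(x)^{1-1/\beta}$.
\end{proof}

\section{large deviation}

Fix nonempty Borel sets $W_1,\ldots,W_s\subset Y$. Let $k_1,\ldots,k_s$ be nonnegative integers, which may depend on $n$, with sum $k$ satisfying $1\le k\le N$. Put
$$\Pi_n=\Prob_n\{(z_1,\ldots,z_k)\in W_1^{k_1}\times\cdots\times W_s^{k_s}\}.$$

\begin{theorem}\label{Tk}
{\rm(a)} Under Hypothesis \ref{HBM},
$$\log\Pi_n\le-n\sum_ik_i\inf_{W_i}J+o(nk).$$

{\rm(b)} Let the $W_i$ be open. Suppose either that $k=1$, or that Hypothesis \ref{Hthick} holds and $k=o(N)$. Then
$$\log\Pi_n\ge-n\sum_ik_i\inf_{W_i}J-o(nk).$$

{\rm(c)} Under Hypotheses \ref{HBM} and \ref{Hthick}, formula (\ref{i5}) holds for every nonempty open $W\subset Y$ and every sequence $1\le k=o(N)$.
\end{theorem}

\begin{proof}
(a) By Hypothesis \ref{HBM} and (\ref{p3}), $\Gamma_n\le e^{o(n)}e^{-nJ}$ uniformly on $Y$. Using (\ref{p3}) again,
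$$\int_{W_i}\Gamma_n\,d\tau\le Ce^{o(n)}\exp\Big(-(n-a/\beta)\inf_{W_i}J\Big)\int_Y\theta^ad\tau .$$
Now apply (\ref{m2}).

(b) Fix points $x_i\in W_i$ and $\epsilon>0$, and take $m$ and $g$ from Lemma \ref{Lg}. Choose bounded open sets $U_i$, with $x_i\in U_i\subset W_i$, on which
$$|e^{-mR}g|^\beta>e^{-m(J(x_i)+\epsilon)}.$$
Let $b\ge0$ be the least integer with $\dim\PP_b\ge k$. Since $k=o(n^d)$ we have $b=o(n)$. Put $j_0=\lceil a/\beta\rceil$ and, for large $n$, write
$$n=lm+j,\qquad b+j_0\le j<b+j_0+m.$$
Let $q_1,\ldots,q_k$ be distinct monomials in $\PP_b$ and set $f_\alpha=e^{-nR}g^lq_\alpha$. As $lm+b\le n-1$, these belong to $\WW_n$. Their determinant is
$$F(w)=G(w)\prod_{t=1}^ke^{-nR(w_t)}g(w_t)^l,\qquad G(w)=\det[q_\alpha(w_t)].$$

On $Y$ we have $|f_\alpha|\le e^{-jR}(1+|z|)^b\le\theta^j$. Since $j\beta\ge a$ and $j=o(n)$,
$$\int_{Y^k}|F|^\beta d\tau^k\le(k!)^\beta C^{jk}\le e^{o(nk)}.$$
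Also $\binom Nk\le N^k=e^{o(nk)}$, and $R$ is bounded on each $U_i$. Hence (\ref{m3}) gives, uniformly for $w\in U:=U_1^{k_1}\times\cdots\times U_s^{k_s}$,
\begin{equation}\label{l1}
\rho_{n,k}(w)\ge|G(w)|^\beta\exp\Big(-n\sum_ik_i(J(x_i)+\epsilon)-o(nk)\Big).
\end{equation}

It remains to see that $\int_U|G|^\beta d\tau^k\ge e^{-o(nk)}$. If $k=1$, then $G=1$, and $\tau(U_i)>0$ because $\supp\tau=Y$. Otherwise, apply Lemma \ref{Lthick} in each of the $k$ variables in turn to get
$$\|G\|_{\DD^k}^\beta\le C^{(b+1)k}\int_U|G|^\beta d\tau^k.$$
The polynomial $G$ has a coefficient equal to $1$, so $\|G\|_{\DD^k}\ge1$ by Cauchy's estimate. This gives the required bound. Integrating (\ref{l1}) over $U$ proves (b), since $\epsilon$ and the points $x_i\in W_i$ were arbitrary.

(c) Take $s=1$ and $W_1=W$. By symmetry the probability in (\ref{i5}) lies between $\Pi_n$ and $\binom Nk\Pi_n$.
\end{proof}

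Let $J_*$ be the largest lower semicontinuous minorant of $J$ on $Y$. If $V$ is continuous, as it is in \cite{B}, then $J_*=J$.

\begin{theorem}\label{Tldp}
Let $d\ge1$ and $\beta>0$, and assume Hypothesis \ref{H0}.

{\rm(a)} For every $z\in Y$ and every nonempty open $W\subset Y$,
$$\liminf_n\frac1n\log\rho_n(z)\ge-J(z),\qquad\liminf_n\frac1n\log\psi_n(W)\ge-\inf_WJ.$$

{\rm(b)} Hypothesis \ref{HBM} holds if and only if $\limsup_n\frac1n\log\sup_Y\rho_n\le0$.

{\rm(c)} Under Hypothesis \ref{HBM} both limits in {\rm(a)} exist and equality holds. Moreover $\psi_n$ satisfies the large deviation principle on $Y$ with speed $n$ and good rate function $J_*$.
\end{theorem}

\begin{proof}
The first inequality in (a) is (\ref{l1}) with $s=k=1$, $W_1=Y$ and $w=x_1=z$. The second is Theorem \ref{Tk}(b). Part (b) follows from $N^{-\kappa}\Gamma_n\le\rho_n\le\Gamma_n$.

Under Hypothesis \ref{HBM} we have $\rho_n\le\Gamma_n\le e^{o(n)}e^{-nJ}$. Furthermore, by Theorem \ref{Tk}(a),
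$$\limsup_n\frac1n\log\psi_n(W)\le-\inf_WJ\le-\inf_WJ_*$$
for every Borel set $W$. This proves the equalities and the upper bound for closed sets. The lower bound follows from (a), since $\inf_WJ=\inf_WJ_*$ for open $W$. Finally $J_*\ge0$, and $J_*\ge-\beta\log\theta-C$ by (\ref{p3}), so the sets $\{J_*\le t\}$ are compact.
\end{proof}

In view of Remark \ref{RBM}, part (c) contains Theorems 6.2 and 7.3 of \cite{B}.

\section{the case of area measure}

From now on $d=1$, $Y=\CC$, $Q\in C^2(\CC)$, and Hypothesis \ref{H0} holds for area measure $\lambda$. We write $\Delta=\partial_x^2+\partial_y^2$, and $B(x,r)$ is an open disc. We use the following facts (\cite{HM}; see also \cite{A}, section 2). The function $V$ is $C^1$ with locally Lipschitz gradient. The equilibrium measure is the probability measure
\begin{equation}\label{a1}
\mu=\frac1{2\pi}\Delta V=\frac1{2\pi}(\Delta R)\,1_S\,\lambda .
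\end{equation}
Its support $S$ is contained in the compact set $S^*=\{J=0\}$. Recall that $\delta(z)=\dist(z,S)$.

\begin{hypothesis}\label{Hsm}
$\partial S$ is a finite union of disjoint regular $C^1$ Jordan curves, and $\Delta Q>0$ on $\partial S$.
\end{hypothesis}

We assume this for the rest of the paper. Since $\mu$ is absolutely continuous, $S$ lies locally on exactly one side of $\partial S$.

It will be necessary to modify the measure away from $S^*$. Call a Borel function $\phi:\CC\to(0,1]$ \emph{$n$-admissible} if $\phi(z)=1$ whenever $\dist(z,S^*)<n^{-1/2}$. Let $\rho_n^\phi$ be the function $\rho_n$ for the ensemble with $\tau=\phi\lambda$. Constants will not depend on $\phi$.

For $\phi=1$ the next lemma is due to Thoma (\cite{T2}, Theorem 3). We include a proof, based on the ideas of \cite{T1} and \cite{T2}, to obtain uniformity in $\phi$.

\begin{lemma}\label{Lup}
For every $n$-admissible $\phi$ we have $\rho_n^\phi\le Ce^{-nJ}$ on $\CC$.
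\end{lemma}

\begin{proof}
Write $\rho=\rho_n^\phi$. The function $e^{n\beta R}\rho$ is an integral of the functions $z\mapsto\prod_{j\ge2}|z-z_j|^\beta$ against a positive measure. It is continuous, is $O((1+|z|)^{(n-1)\beta})$ for fixed $n$, and has a subharmonic logarithm (see \cite{Ra}, section 2.6). Thus $\rho$ tends to $0$ at infinity and attains its maximum $M>0$ at some point $x$. The function $R+(n\beta)^{-1}\log(\rho/M)$ competes in (\ref{p1}), so
$$\rho\le Me^{-nJ}.$$
In particular $x\in S^*$. We must show that $M\le C$.

Let $B_t=B(x,tn^{-1/2})$. By Taylor's formula there is a complex affine function $h$ with $n|R-\re h|\le C$ on $B_5$. So on $B_5$ the modulus of any $f=e^{-nR}p\in\WW_n$ is comparable to that of the entire function $\tilde f=e^{-nh}p$. The submean inequality for $|\tilde f|^\beta$ gives
\begin{equation}\label{a2}
|f(x)|^\beta\le Cn\int_{B_1}|f|^\beta d\lambda,\qquad \sup_{B_4}|f|^\beta\le Cn\int_{B_5}|f|^\beta d\lambda .
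\end{equation}
A Blaschke factor for $B_4$ whose zero is in $B_1$ has modulus at most $8/15$ on $B_1$. If $f$ has at least $l$ zeros in $B_1$, the maximum principle therefore gives $\sup_{B_1}|\tilde f|\le(8/15)^l\sup_{B_4}|\tilde f|$, and so
\begin{equation}\label{a3}
\int_{B_1}|f|^\beta d\lambda\le C(8/15)^{l\beta}\int_{B_5}|f|^\beta d\lambda .
\end{equation}

We apply these bounds to $f=D_n(\cdot,z_2,\ldots,z_n)$, which vanishes at $z_2,\ldots,z_n$, and integrate in those variables. Let $X$ be the number of coordinates in $B_1$. As $\phi=1$ on $B_1$, (\ref{a2}) yields $M\le C\,\EE X$. From (\ref{a3}),
\begin{align*}
\EE[X1_{X>l}]&=n\Prob_n\{z_1\text{ and at least $l$ other coordinates lie in }B_1\}\\
&\le Cn(8/15)^{l\beta}\int_{B_5}\rho\,d\lambda\le C(8/15)^{l\beta}M.
\end{align*}
Hence $M\le Cl+C(8/15)^{l\beta}M$, with $C$ independent of $l$. Choosing $l$ large and fixed gives $M\le C$.
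\end{proof}

For the lower bound we need weighted polynomials concentrated near a given point. We construct them by the usual $\bar\partial$ method, using H\"ormander's theorem (\cite{H}, Theorem 4.4.2): if $\varphi$ is subharmonic on $\CC$ and $\int|v|^2e^{-\varphi}d\lambda<\infty$, then $\partial u/\partial\bar\zeta=v$ has a solution with
\begin{equation}\label{a4}
\int|u|^2e^{-\varphi}(1+|\zeta|^2)^{-2}d\lambda\le\int|v|^2e^{-\varphi}d\lambda .
\end{equation}

\begin{lemma}\label{Lpeak}
Let $0<\gamma\le1$, and let $K\subset\CC$ be compact with $\Delta Q>0$ on $K\cap S$. For all large $n$ and all $w\in K$ there is $f\in\WW_n$ such that
$$|f(w)|^\beta\ge ce^{-nJ(w)},\qquad\int_\CC|f|^\gamma d\lambda\le Cr^2,$$
where $r=\delta(w)+n^{-1/2}$. The constants do not depend on $w$.
\end{lemma}

\begin{proof}
Set $\Phi(\zeta)=nV(w+r\zeta)$ and $\sigma=\frac1{2\pi}\Delta\Phi$. By (\ref{a1}) the density of $\sigma$ is at most $Cnr^2$. On $B(0,\frac12)$ it is at most $C$: either $B(w,r/2)$ misses $S$, or $\delta(w)<r/2$ and then $nr^2<4$.

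A point $x$ of $S$ nearest to $w$ belongs to the compact set $(K\cap S)\cup\partial S$, on which $\Delta Q>0$. By Hypothesis \ref{Hsm} and (\ref{a1}), $\mu(B(x,t))\ge c\min(t,1)^2$ for all $t>0$. Thus for $L\ge2$,
$$\sigma(B(0,L))\ge n\mu(B(x,(L-1)r))\ge cn\min((L-1)r,1)^2 .$$
Put $M=3+2/\gamma$. Since $nr^2\ge1$ and $r$ is bounded, we can fix $L$ so that $\sigma(B(0,L))\ge\max(M,cnr^2)$ for all large $n$. Let $\nu$ be the multiple of $\sigma|_{B(0,L)}$ with mass $M$. Then $\nu\le\sigma$, and the density of $\nu$ is at most $C$. Consequently
$$\Psi(\zeta):=\Phi(\zeta)-\int\log|\zeta-t|\,d\nu(t)$$
is subharmonic and satisfies
\begin{equation}\label{a5}
\big|\Psi(\zeta)-\Phi(\zeta)+M\log(1+|\zeta|)\big|\le C\qquad(\zeta\in\CC).
\end{equation}

On $B(0,\frac12)$ the Riesz measure of $\Psi$ has density at most $C$. By the Riesz decomposition there is a holomorphic $H$ on this disc with $|\Psi-\re H|\le C$. Fix a smooth function $\chi$, supported in $B(0,\frac14)$ and equal to $1$ on $B(0,\frac18)$. Apply (\ref{a4}) with
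$$v=e^H\,\partial\chi/\partial\bar\zeta,\qquad\varphi=2\Psi+2\log|\zeta|.$$
The right side of (\ref{a4}) is at most $C$, and $p=\chi e^H-u$ is entire. Near $0$ the function $u$ is holomorphic and $|u|^2|\zeta|^{-2}$ is integrable, so $u(0)=0$. Hence $|p(0)|\ge ce^{\Psi(0)}$. Also, (\ref{a4}) gives $\int|p|^2e^{-2\Psi}(1+|\zeta|)^{-6}d\lambda\le C$. By (\ref{a5}) these two bounds become
\begin{equation}\label{a6}
|p(0)|\ge ce^{nV(w)},\qquad\int|p|^2e^{-2\Phi}(1+|\zeta|)^{4/\gamma}d\lambda\le C.
\end{equation}

Since $\Phi-n\log(1+|\zeta|)$ is bounded above, $\int|p|^2(1+|\zeta|)^{-2n}d\lambda$ is finite. So $p\in\PP_{n-1}$. By H\"older's inequality and (\ref{a6}),
$$\int|p|^\gamma e^{-\gamma\Phi}d\lambda\le C\Big(\int(1+|\zeta|)^{-4/(2-\gamma)}d\lambda\Big)^{1-\gamma/2}\le C.$$
As $V\le R$, the function $f(z)=e^{-nR(z)}p((z-w)/r)$ has both properties.
\end{proof}

\begin{theorem}\label{Tdens}
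Let $\beta>0$, assume Hypothesis \ref{Hsm}, and let $K\subset\CC$ be compact with $\Delta Q>0$ on $K\cap S$. For all large $n$ and all $n$-admissible $\phi$, in particular for $\phi=1$,
$$c\,(1+n\delta(w)^2)^{-\kappa}e^{-nJ(w)}\le\rho_n^\phi(w)\le Ce^{-nJ(w)},\qquad w\in K.$$
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{Lup}. Take $f$ from Lemma \ref{Lpeak} with $\gamma=\min(1,\beta)$, and recall that $\phi\le1$. If $\beta\le1$, Theorem \ref{Tkey} gives
$$\rho_n^\phi(w)\ge\frac{|f(w)|^\beta}{n\int|f|^\beta d\lambda}\ge\frac{c\,e^{-nJ(w)}}{nr^2}.$$
If $\beta>1$, Proposition \ref{Prep} and the bound $\rho_n^\phi\le C$ give
$$\rho_n^\phi(w)\ge\frac{c\,|f(w)|^\beta}{(n\int|f|\,d\lambda)^\beta}\ge\frac{c\,e^{-nJ(w)}}{(nr^2)^\beta}.$$
Finally, $nr^2\le2(1+n\delta(w)^2)$.
\end{proof}

Thus on $K$ we have $\log\rho_n=-nJ+O(\log n)$, whether or not $S=S^*$. The error is $O(1)$ where $\delta=O(n^{-1/2})$.

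\section{the outermost coordinate}

In this section $\Prob_n$ is the ensemble with $\tau=\lambda$. Theorem \ref{Tdens} shows that certain sets contain many coordinates on average. To see that they are rarely empty we study
$$\Lambda_n(W)=-\log\Prob_n\{\text{no coordinate lies in }W\},$$
which increases with $W$.

\begin{lemma}\label{Lvoid}
For large $n$ and every Borel set $W$ with $\dist(W,S^*)\ge n^{-1/2}$,
$$cn\int_{W\cap\{\delta\le1\}}\frac{e^{-nJ}}{(1+n\delta^2)^{\kappa}}\,d\lambda\le\Lambda_n(W)\le Cn\int_We^{-nJ}d\lambda .$$
\end{lemma}

\begin{proof}
Let $\phi_s$ equal $s$ on $W$ and $1$ elsewhere. It is $n$-admissible for $0<s\le1$. The normalizing constant $Z(s)$ for the measure $\phi_s\lambda$ is a polynomial in $s$, positive on $[0,1]$, and $\Lambda_n(W)=\log Z(1)-\log Z(0)$. By symmetry, $Z'(s)=nZ(s)\int_W\rho_n^{\phi_s}d\lambda$. Hence
$$\Lambda_n(W)=n\int_0^1\int_W\rho_n^{\phi_s}\,d\lambda\,ds.$$
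Now use Lemma \ref{Lup}, and Theorem \ref{Tdens} with $K$ the closure of $\{0<\delta\le1\}$.
\end{proof}

The next two lemmas describe $J$ near $S$. The first is essentially known (compare \cite{A}, Lemma 2.1).

\begin{lemma}\label{LJ}
Uniformly as $\delta(z)\to0$ with $z\notin S$,
$$J(z)=(\Delta Q(z)+o(1))\,\delta(z)^2,\qquad|\nabla J(z)|=(2\Delta Q(z)+o(1))\,\delta(z).$$
\end{lemma}

\begin{proof}
Let $y_i\notin S$ with $\delta(y_i)\to0$, and let $x_i\in\partial S$ be nearest to $y_i$. It suffices to verify the claims along a subsequence, so we may suppose that $x_i\to x$. Put
$$J_i(\zeta)=\delta(y_i)^{-2}J(x_i+(y_i-x_i)\zeta).$$
Both $J$ and $\nabla J$ vanish on $S$, and $\nabla J$ is locally Lipschitz. Hence a subsequence of the $J_i$ converges in $C^1_{\rm loc}$ to some $J_\infty$.

The vector $y_i-x_i$ is an outer normal to $S$ at $x_i$. Since $\partial S$ is $C^1$, the rescaled copies of $S$ converge to $\{\re\zeta\le0\}$. By (\ref{a1}), $\Delta J=2(\Delta Q)1_{\CC\setminus S}$. Therefore
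$$J_\infty(\zeta)-\Delta Q(x)\max(\re\zeta,0)^2$$
is harmonic on $\CC$ and vanishes on a half-plane, so it vanishes identically. Evaluate this function and its gradient at $\zeta=1$.
\end{proof}

\begin{lemma}\label{Llev}
Suppose that $S=S^*$. Let $\eta:\CC\to[0,1]$ be smooth and not identically zero on $\partial S$. There is $s_0>0$ such that, on $(0,s_0]$, the image of $\eta\lambda$ under $J$ has a density lying between $cs^{-1/2}$ and $Cs^{-1/2}$.
\end{lemma}

\begin{proof}
The compact sets $\{J\le s\}$ decrease to $S$ as $s\to0$. So for small $s_0$, Lemma \ref{LJ} shows that $J$, $\delta^2$ and $|\nabla J|^2$ are comparable on $\{0<J\le s_0\}$. In particular the level sets $\{J=s\}$, $0<s\le s_0$, are $C^2$ curves. By the divergence theorem,
$$\int_{\{J=s\}}\eta|\nabla J|\,|dz|=\int_{\{0<J<s\}}(2\eta\,\Delta Q+\nabla\eta\cdot\nabla J)\,d\lambda .$$
Since $\partial S$ is $C^1$, both $\lambda$ and $\eta\lambda$ give the set $\{0<\delta<t\}$ a mass comparable to $t$, for small $t$. Thus the first term on the right is comparable to $\sqrt s$ and the second is $O(s)$. After decreasing $s_0$, the left side is comparable to $\sqrt s$. By the coarea formula the density is $\int_{\{J=s\}}\eta|\nabla J|^{-1}|dz|$, which is then comparable to $s^{-1}\sqrt s$.
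\end{proof}

We measure the position of the outermost coordinate in two ways:
$$T_n=n\max_jJ(z_j),\qquad\delta_n=\max_j\delta(z_j).$$
Recall that $\Delta_0=\min_{\partial S}\Delta Q$.

\begin{theorem}\label{Tedge}
Let $\beta>0$. Assume Hypothesis \ref{Hsm} and that $S=S^*$.

{\rm(a)} There are $t_0,t_1>0$ such that for large $n$ and $t_0\le t\le t_1n$,
$$c\sqrt n\,t^{-\kappa-1/2}e^{-t}\le-\log\Prob_n\{T_n<t\}\le C\sqrt n\,t^{-1/2}e^{-t}.$$

{\rm(b)} If $0<r_n\to0$ and $nr_n^2\to\infty$, then
$$-\log\Prob_n\{\delta_n<r_n\}=\sqrt n\,\exp\big(-(\Delta_0+o(1))\,nr_n^2\big).$$
\end{theorem}

\begin{proof}
(a) The quantity to be estimated is $\Lambda_n(W_t)$, where $W_t=\{nJ\ge t\}$. We have $J\le C\delta^2$ on $\{\delta\le1\}$. So if $t_0\ge1$ is large and $t\ge t_0$, then $\dist(W_t,S)\ge n^{-1/2}$ and Lemma \ref{Lvoid} applies.

Use Lemma \ref{Llev} with $\eta=1$ on $\{J\le s_0\}$, and (\ref{p3}) on $\{J>s_0\}$. For $t\le ns_0/2$ we obtain
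$$\Lambda_n(W_t)\le Cn\int_{t/n}^{s_0}e^{-ns}s^{-1/2}ds+Cne^{-ns_0}\le C\sqrt{n/t}\;e^{-t}.$$

For the lower bound let $\eta$ be any function as in Lemma \ref{Llev}, and let $t/n$ be small enough. The set $\{t\le nJ\le t+1\}\cap\supp\eta$ has area at least $c/\sqrt{nt}$. On this set $\delta\le1$ and $1+n\delta^2\le Ct$. Lemma \ref{Lvoid} gives
\begin{equation}\label{o1}
\Lambda_n(W_t\cap\supp\eta)\ge c\sqrt n\,t^{-\kappa-1/2}e^{-t}.
\end{equation}
Taking $\eta=1$ completes the proof of (a).

(b) Let $0<\epsilon<\Delta_0$ and $t_\pm=(\Delta_0\pm\epsilon)nr_n^2$, so that $t_\pm\to\infty$ and $t_\pm=o(n)$. Outside any neighbourhood of $S$ the function $J$ has a positive lower bound. Together with Lemma \ref{LJ}, this shows that $\{\delta\ge r_n\}\subset W_{t_-}$ for large $n$.

Next choose $x\in\partial S$ with $\Delta Q(x)=\Delta_0$. By Lemma \ref{LJ}, $J\le(\Delta_0+\epsilon)\delta^2$ on a small disc about $x$. Choose $\eta$ supported in that disc with $\eta(x)=1$. Then
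$$W_{t_+}\cap\supp\eta\subset\{\delta\ge r_n\}\subset W_{t_-}.$$
Apply (\ref{o1}) to the first set and (a) to the last. The powers of $t_\pm$ are $e^{o(nr_n^2)}$, and $\epsilon$ is arbitrary, so (b) follows.
\end{proof}

\begin{corollary}\label{Cedge}
Under the hypotheses of Theorem \ref{Tedge}:

{\rm(a)} The limit (\ref{i7}) holds in probability.

{\rm(b)} If $0<r_n\to0$ and $nr_n^2/\log n\to\infty$, then
$$\lim_n\frac1{nr_n^2}\log\Prob_n\{\delta_n\ge r_n\}=-\Delta_0.$$

{\rm(c)} If $\omega_n\to\infty$, then with probability tending to $1$,
$$-\Big(\kappa+\frac12\Big)\log\log n-\omega_n\le T_n-\frac12\log n\le-\frac12\log\log n+\omega_n .$$
\end{corollary}

\begin{proof}
For $r_n^2=\alpha(\log n)/n$, the right side in Theorem \ref{Tedge}(b) is $n^{1/2-\alpha\Delta_0+o(1)}$. It tends to $\infty$ if $\alpha<1/(2\Delta_0)$ and to $0$ if $\alpha>1/(2\Delta_0)$. This proves (a). In case (b) that right side tends to $0$, and so it is asymptotic to $\Prob_n\{\delta_n\ge r_n\}$. For (c) we may suppose that $\omega_n\le\log\log n$, and apply Theorem \ref{Tedge}(a) with $t$ equal to each of the two asserted bounds for $T_n$.
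\end{proof}

\begin{remark}
For $Q=\beta|z|^2/4$ the set $S=S^*$ is the closed unit disc and $\Delta_0=\beta$. Hence, for every $\beta>0$,
$$\max_j|z_j|=1+(1+o(1))\sqrt{\frac{\log n}{2\beta n}}$$
in probability. Our argument does not identify the coefficient of $\log\log n$ in Corollary \ref{Cedge}(c), nor a limit law. In this example with $\beta=2$, the coefficient is $-1$ and the limit law is Gumbel \cite{Ri}.
\end{remark}

\end{document}
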